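\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}\enspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F_h}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}

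\title[Stability and sharp decay with horizontal shear viscosity]
{A short proof of global stability and sharp decay for the
Navier--Stokes--Fourier system with horizontal shear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a compressible heat-conducting gas in $\R^3$ whose shear
viscosity acts only horizontally. Feng, Hong, Wang and Wu proved that
small $H^2$ perturbations of a constant state give global strong
solutions. For localized data they also found the decay rates through
third order, including the sharp nonlinear exponents $17/8$ and $2$.
We give a shorter, self-contained proof of both theorems in full.
One $H^1$ inequality for differences yields the $H^2$ energy bound,
uniqueness, continuity in time, convergence in $H^2$ and smoothing.
One bootstrap yields all the rates through second order. The exponent
$2$ is shown to be sharp by testing the continuity equation against a
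single function.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}

Write $x=(x_h,x_3)\in\R^2\times\R$. The system under study is
\begin{equation}\label{eq:NSF}
\left\{\begin{aligned}
 &\rho_t+\Div(\rho u)=0,\\
 &\rho(u_t+u\cdot\nabla u)+\nabla(R\rho\theta)
     =\mu\Delta_hu+(\lambda+\mu)\nabla\Div u,\\
 &\rho c_v(\theta_t+u\cdot\nabla\theta)+R\rho\theta\Div u
     =\mu|\nabla_hu|^2+(\lambda+\mu)(\Div u)^2+\kappa\Delta\theta,
\end{aligned}\right.
\end{equation}
near the constant state $(\bar\rho,0,\bar\theta)$. The constants
$\bar\rho,\bar\theta,R,c_v,\mu,\lambda+\mu,\kappa$ are positive.
Viscosity controls $\nabla_hu$ and $\Div u$, and therefore
$\nabla u_3$. It does not control $\pa_3u_h$.

\subsection{Related work}

Theorems~\ref{thm:global} and~\ref{thm:decay} below are Theorems~1.1
and~1.2 of Feng, Hong, Wang and Wu \cite{FHWW}. Our contribution is
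the proof, which invokes no result of that paper. Its further theorems
on enhanced vertical decay and Gaussian profiles are not treated here.
The same authors studied the barotropic system in $H^N$, $N\ge3$,
in \cite{FHWW0}.

For full viscosity, small-data theory begins with Matsumura and
Nishida \cite{MN}. The cross term that produces density dissipation is
classical; see also \cite{SK}. Anisotropic product estimates come from
the incompressible theory \cite{CDGG,Iftimie,WZ}. In that setting,
decay was studied in \cite{JWY}, and the faster decay of $u_3$ in
\cite{XZ,Fujii}. The vertical kernel of the Leray projection that we
use appears in \cite{Fujii,FHWW}. Friedrichs' scheme is described in
\cite{BCD}. The central role of estimates for differences is emphasized
in \cite{IT}, and recovering spatial regularity from time derivatives
is familiar from Hoff \cite{Hoff}.

Several devices are taken from \cite{FHWW} and proved again here:
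\begin{itemize}
\item the logarithmic variables, the plane trace inequality and the
vertical flux $u_3u$;
\item difference quotients in time, and the elimination of $q_t$ from
the differentiated system;
\item the thermal packet, the idea of placing a thin shear layer on a
broad entropy wave, and the Baire argument with translations.
\end{itemize}

\subsection{Variables and notation}

Put $q=\log(\rho/\bar\rho)$, $\tau=\log(\theta/\bar\theta)$,
$U=(q,u,\tau)$, and
\begin{gather*}
 c^2=R\bar\theta,\quad \alpha=\frac R{c_v},\quad
 \omega=\frac{c^2}\alpha,\quad \chi=\frac\kappa{\bar\rho c_v},\quad
 (\nu_h,\nu_c)=\frac{(\mu,\lambda+\mu)}{\bar\rho},\quad
 (\kappa_1,\kappa_2)=\frac{(\mu,\lambda+\mu)}{\bar\rho\bar\theta c_v},\\
 \cL=\nu_h\Delta_h+\nu_c\nabla\Div,\qquad
 a=e^{-q}-1,\qquad b=c^2(1-e^\tau).
\end{gather*}
For a triple $V=(V_1,V_2,V_3)=(r,z,\sigma)$ let
$\Gamma_V=(\nabla_hz,\Div z,\nabla\sigma)$, and let $\Gamma=\Gamma_U$.
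Then \eqref{eq:NSF} reads
\begin{equation}\label{eq:U}
\begin{aligned}
 U_t&=AU+F(U),\\
 AU&=\bigl(-\Div u,\ \cL u-c^2\nabla(q+\tau),\
               \chi\Delta\tau-\alpha\Div u\bigr),\\
 F(U)&=-u\cdot\nabla U+
   \bigl(0,\ a\cL u+b\nabla(q+\tau),\
               \chi a\Delta\tau+B[\Gamma,\Gamma]\bigr).
\end{aligned}
\end{equation}
Here $B$ is the symmetric bilinear form with
\[
 B[\Gamma,\Gamma]=e^{-q-\tau}\bigl(\kappa_1|\nabla_hu|^2
      +\kappa_2(\Div u)^2\bigr)+\chi e^{-q}|\nabla\tau|^2 .
\]
Let $\QQ=\nabla\Delta^{-1}\Div$, $\PP=I-\QQ$, $v=\PP u$, $w=\QQ u$
and $W=(q,w,\tau)$. The superscript ``lin'' refers to $e^{tA}U_0$.

We write $\|\cdot\|$ for the $L^2(\R^3)$ norm, $\|\cdot\|_p$ for the
$L^p$ norm, and $\|\cdot\|_{p,p'}$ for the norm of
$L^p(\R_{x_3};L^{p'}(\R^2))$, where $p$ and $p'$ are unrelated
exponents. Also $\jt=1+t$. Implicit constants and $c_*>0$ depend only
on the coefficients. The energy, dissipation and data norms are
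\begin{gather*}
 E=\|U\|_{H^2},\qquad D^2=\|\nabla q\|_{H^1}^2+\|\Gamma\|_{H^2}^2,\\
 \cJ_2=\|U_0\|_{H^2}+\|U_0\|_1+\|u_0\|_{2,1},\qquad
 \cJ_{2,1}=\cJ_2+\|\pa_3u_0\|_{2,1}.
\end{gather*}
Since $\pa_3u_3=\Div u-\Div_hu_h$, we count $\nabla u_3$ among the
components of $\Gamma$.

\subsection{Stability and decay}

\begin{theorem}[Global strong solutions]\label{thm:global}
There is $\delta_2>0$ such that, if $\|U_0\|_{H^2}\le\delta_2$, then
\eqref{eq:U} has a unique solution $U\in C([0,\infty);H^2)$ with
$U(0)=U_0$ and $D\in L^2_{\rm loc}([0,\infty))$. It obeys
\begin{equation}\label{eq:global}
 \sup_{t\ge0}E(t)^2+\int_0^\infty D^2\dd t\les\|U_0\|_{H^2}^2 .
\end{equation}
Moreover $q_t\in C([0,\infty);H^1)$ and
$u_t,\tau_t\in C([0,\infty);L^2)\cap L^2(0,\infty;H^1)$.
The functions $\rho=\bar\rho e^q$ and $\theta=\bar\theta e^\tau$ are
positive.
\end{theorem}

\begin{theorem}[Decay and sharpness]\label{thm:decay}
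Let $\eps=\cJ_2$ be sufficiently small.

\smallskip\noindent\textup{(i)} For $t\ge0$, $k=0,1,2$ and
$2\le p\le\infty$,
\begin{gather*}
 \|\nabla^kW\|+\|\nabla_h^ku_3\|\les\eps\jt^{-3/4-k/2},\qquad
 \|\nabla_h^ku\|\les\eps\jt^{-(1+k)/2},\\
 \|\pa_3u\|+\|U\|_{H^1}\les\eps\jt^{-1/4},\qquad
 \|\nabla_h\pa_3u\|+\|\pa_3^2u_3\|+\|W\|_{H^2}\les\eps\jt^{-3/4},\\
 \|\pa_3u_3\|+\|u_3\|_{\infty,2}\les\eps\jt^{-1},\\
 \|u\|_p\les\eps\jt^{-7/8+3/(4p)},\qquad
 \|(W,u_3)\|_p\les\eps\jt^{-\frac32(1-1/p)}.
\end{gather*}

\noindent\textup{(ii)} For each datum, $E(t)\to0$,
$\|\pa_3u\|=o(t^{-1/4})$ and
$\|\nabla_h\pa_3u\|+\|\pa_3^2u_3\|=o(t^{-3/4})$.

\smallskip\noindent\textup{(iii)} For $t\ge1$,
\begin{gather}
 \|\nabla_h^3u\|\les\eps t^{-2},\qquad
 \|\nabla_h^2\pa_3u\|\les\eps t^{-5/4},\label{eq:u3rd}\\
 \|\nabla^3w\|\les\eps t^{-9/4}+\eps^2t^{-2},\qquad
 \|\nabla^3\tau\|\les\eps t^{-9/4}+\eps^2t^{-17/8},\label{eq:W3rd}\\
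 \bigl\|\nabla^3\tau-\kappa_1\chi^{-1}\nabla^3(-\Delta)^{-1}
        |\nabla_hu|^2\bigr\|\les\eps t^{-9/4},\label{eq:thermal}\\
 \|(\nabla_hu,\nabla u_3)\|_\infty\les\eps t^{-11/8},\qquad
 \|(\nabla_hu_3,\nabla w,\nabla\tau)\|_\infty\les\eps t^{-2}.
        \label{eq:lip}
\end{gather}
Estimate \eqref{eq:thermal} remains true with $\theta-\bar\theta$ and
$\bar\theta\kappa_1$ in place of $\tau$ and $\kappa_1$. For each datum,
$\|\nabla_h^2\pa_3u\|=o(t^{-5/4})$, $\|\nabla^3w\|=o(t^{-2})$ and
$\|\nabla^3\tau\|=o(t^{-17/8})$.

\smallskip\noindent\textup{(iv)} For every small $\delta>0$ there are
fixed data such that
\begin{equation}\label{eq:sharp}
 \limsup_{t\to\infty}t^\beta\|f(t)\|
 =\limsup_{t\to\infty}t^\beta\|f\|_{L^2(t,t+1;L^2)}=\infty
 \quad\text{for all }\beta>\beta_0
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $f=\pa_3^3\tau$, $\beta_0=17/8$, $\cJ_2\le\delta$, and
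$\tau^\lin\equiv0$;
\item[(b)] $f=\pa_3^3w_3$, $\beta_0=2$, $\cJ_{2,1}\le\delta$, and
$\|\nabla^3w^\lin\|=O(t^{-9/4})$.
\end{itemize}
\end{theorem}

\subsection{Proof ideas}

\paragraph{One inequality for differences.}
Lemma~\ref{lem:diff} bounds the $H^1$ pairing of
$F(U)-F(\tilde U)$ with $U-\tilde U$. When $\tilde U$ is a spatial
translate of $U$, it gives the $H^2$ energy estimate, continuity in
$H^2$, and $E\to0$. When $\tilde U$ is another solution, it gives
uniqueness. When $\tilde U$ is a time translate, it gives smoothing.
Our energy has constant coefficients, so Friedrichs' scheme is global
from the start. In \cite{FHWW} these tasks use a relative entropy, a
separate local theory, a weighted difference energy, a
transport--diffusion comparison and several energies for time
derivatives.

\paragraph{One bootstrap.}
We postulate the final rates at once, including three derivatives of
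$W$ at low frequency and two mixed norms of $v_3$. Every source is then
estimated by adding entries of one table. The bootstrap closes because
the slowest term of $\Div F_2$ is a vertical derivative up to a faster
remainder. This removes the successive improvements of exponents in
\cite{FHWW}, together with all spectral analysis of the Green matrix.
The third-order bounds follow by applying the same linear estimates to
$U_t$.

\paragraph{One test function.}
Averaging $\Div u=-q_t-u\cdot\nabla q$ over $[T,2T]$ makes $q_t$
negligible. Two vertical derivatives then expose the term
$\pa_3^2u\cdot\nabla q$, which has size $t^{-2}$. This replaces the
approximate layer solution and the relative-energy comparison of
\cite{FHWW}.

\paragraph{Organization of the paper.}
Section~\ref{sec:global} proves Theorem~\ref{thm:global}.
Section~\ref{sec:decay} proves parts (i) and (ii) of
Theorem~\ref{thm:decay}, Section~\ref{sec:third} part (iii), and
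Section~\ref{sec:sharp} part (iv).

\section{Global strong solutions}\label{sec:global}

All nonlinear estimates are made under the assumption $E\le1$.
Smooth functions of $(q,\tau)$ are then bounded multipliers on $H^1$,
and pointwise
$|(a,b)|\les|(q,\tau)|$ and $|\nabla(a,b)|\les|\nabla(q,\tau)|$.

\subsection{Anisotropic inequalities}

\begin{lemma}\label{lem:aniso}
For $g\in H^1$, with $\nabla_hg\in H^1$ in the last inequality,
\begin{equation}\label{eq:aniso}
\begin{aligned}
 \|g\|_{\infty,2}^2&\les\|g\|\|\pa_3g\|,&
 \|g\|_{2,4}^2&\les\|g\|\|\nabla_hg\|,\\
 \|g\|_{\infty,4}^2&\les\|\nabla_hg\|\|\pa_3g\|,&
 \|g\|_\infty^2&\les\|g\|_{\infty,4}\|\nabla_hg\|_{\infty,4}.
\end{aligned}
\end{equation}
The second inequality needs only $g,\nabla_hg\in L^2$.
\end{lemma}
\begin{proof}
For the first, integrate $\pa_3|g|^2$. The second and fourth are planar
Gagliardo--Nirenberg inequalities applied on each horizontal plane.
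For the third, integrating $\pa_3|g|^4$ gives
$\|g\|_{\infty,4}^4\les\|g\|_6^3\|\pa_3g\|$. Sobolev's inequality with
each coordinate rescaled gives $\|g\|_6^3\les\prod_i\|\pa_ig\|$.
\end{proof}

We combine these with H\"older's inequality in the forms
\begin{equation}\label{eq:holder}
 \|fg\|\le\|f\|_{\infty,4}\|g\|_{2,4},\quad
 \|fg\|_{2,1}\le\|f\|_{\infty,2}\|g\|,\quad
 \|fgh\|_1\le\|f\|_{\infty,2}\|g\|_{2,4}\|h\|_{2,4},
\end{equation}
and with the standard product rule
\begin{equation}\label{eq:prod}
 \|fg\|_{H^1}\les(\|f\|_\infty+\|\nabla f\|_3)\|g\|_{H^1}
 \les\|\nabla f\|^{1/2}\|\nabla^2f\|^{1/2}\|g\|_{H^1}.
\end{equation}
By \eqref{eq:aniso},
$\|g\|_\infty^2\les\|\nabla g\|\|\nabla_h\nabla g\|$. Hence
\begin{equation}\label{eq:m}
 \|\nabla u\|_\infty+\sum_{|\gamma|\le2}\|\pa^\gamma u\|_{2,4}
      +\|\nabla(q,\tau)\|_{H^1}\les m:=(ED)^{1/2}.
\end{equation}
For $r,f\in H^2$ and $|\beta|\le1$, integration by parts and
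\eqref{eq:holder} now give two transport estimates:
\begin{equation}\label{eq:transport}
\begin{aligned}
 |\ip{\pa^\beta(u\cdot\nabla r)}{\pa^\beta r}|&\les m\|r\|_{H^1}^2,\\
 \|z\cdot\nabla f\|_{H^1}
 &\les(\|z\|_\infty+\|\nabla z\|_{2,4})\|\nabla f\|_{H^1}
  \les\|z\|_{H^1}^{1/2}\|\nabla_hz\|_{H^1}^{1/2}\|\nabla f\|_{H^1}.
\end{aligned}
\end{equation}

\subsection{The linear energy}

Let $\|V\|_\omega^2=c^2\|r\|^2+\|z\|^2+\omega\|\sigma\|^2$. For a small
fixed $\eta>0$ put
\[
 \cH(V)=\sum_{|\beta|\le1}\|\pa^\beta V\|_\omega^2+2\eta\ip z{\nabla r}
 \simeq\|V\|_{H^1}^2 .
\]

\begin{lemma}\label{lem:linear}
The semigroup $e^{tA}$ is uniformly bounded on $L^2$. On triples with
$\PP z=0$, its symbol is $O(e^{-c_*t|\xi|^2/(1+|\xi|^2)})$.
If $V_t=AV+G$, then
\begin{equation}\label{eq:lin}
 \cH(V)'+c_*\bigl(\|\nabla r\|^2+\|\Gamma_V\|_{H^1}^2\bigr)
 \les\sum_i|\ip{G_i}{V_i}_{H^1}|+\|G\|\,\|(\nabla r,\Div z)\|.
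\end{equation}
If in addition $\PP z=0$ and $\widehat V$ is supported in
$|\xi|\ge1$, then
\begin{equation}\label{eq:linH}
 \cH(V)'+c_*\bigl(\cH(V)+\|(z,\sigma)\|_{H^2}^2\bigr)
 \les|\ip{G_1}r_{H^1}|+\|G\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
In this proof $r,z,\sigma$ denote Fourier transforms at a fixed $\xi$.
Up to a constant, $\cH=\int(1+|\xi|^2)H_\xi\dd\xi$, where
\[
 H_\xi=c^2|r|^2+|z|^2+\omega|\sigma|^2
     +\frac{2\eta}{1+|\xi|^2}\Re(z\cdot\overline{i\xi r}).
\]
Let $G=0$. Because $\omega\alpha=c^2$, the sum of the first three terms
has derivative
$-2(\nu_h|\xi_h|^2|z|^2+\nu_c|\xi\cdot z|^2+\omega\chi|\xi|^2|\sigma|^2)$.
Also
\[
 \bigl(\Re(z\cdot\overline{i\xi r})\bigr)'
 \le-c^2|\xi|^2|r|^2+C|\xi|^2|r|(|\sigma|+|\xi\cdot z|)+|\xi\cdot z|^2 .
\]
For small $\eta$, Young's inequality gives
\[
 H_\xi'+c_*\Bigl(\frac{|\xi|^2}{1+|\xi|^2}|r|^2+|\xi_h|^2|z|^2
      +|\xi\cdot z|^2+|\xi|^2|\sigma|^2\Bigr)\le0 .
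\]
When $\PP z=0$ we have $|\xi\cdot z|=|\xi||z|$, so the semigroup bounds
follow. Restoring $G$ and integrating in $\xi$ gives \eqref{eq:lin}.
To obtain \eqref{eq:linH}, use
$|\ip{G_i}{V_i}_{H^1}|\les\|G_i\|\|V_i\|_{H^2}$ for $i=2,3$ and absorb.
\end{proof}

\subsection{The difference estimate}

For $V=(r,z,\sigma)$ define
\[
 E_V=\|V\|_{H^1},\qquad
 D_V=\|(r,z_3,\sigma)\|_{H^1}+\|\Gamma_V\|_{H^1}.
\]
The definition of $D_V$ has two consequences. First,
$D_V\les E_V+\|\Gamma_V\|_{H^1}$. Second, if
$\delta_\ell U=(U(\cdot+\ell e_k)-U)/\ell$ is a spatial difference
quotient, then
\begin{equation}\label{eq:quot}
 E_{\delta_\ell U}\les E,\qquad D_{\delta_\ell U}\les D .
\end{equation}

\begin{lemma}[Difference estimate]\label{lem:diff}
Let $V=U-\tilde U$, and let $E\le1$ and $D<\infty$ denote the sums of
the corresponding norms of $U$ and $\tilde U$. For $|\beta|\le1$ and
$i=1,2,3$,
\[
 |\ip{\pa^\beta(F_i(U)-F_i(\tilde U))}{\pa^\beta V_i}|
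 \les ED_V^2+DE_VD_V .
\]
\end{lemma}
\begin{proof}
Put $m_V=(E_VD_V)^{1/2}$. Then
$\|\pa^\gamma z\|_{2,4}+\|(r,\sigma)\|_{H^1}\les m_V$ for
$|\gamma|\le1$. Since $2mm_VD_V\le ED_V^2+Dm_V^2$, it suffices to bound
each term by $ED_V^2$, $Dm_V^2$ or $mm_VD_V$.
The transport terms of $F(U)-F(\tilde U)$ are
$-u\cdot\nabla V-z\cdot\nabla\tilde U$. The coefficient differences
$[a]=a-\tilde a$, $[b]$ and $[B]$ have $H^1$ norm at most
$C\|(r,\sigma)\|_{H^1}$.

\step{Step 1. Density.}
By \eqref{eq:transport} and \eqref{eq:m}, both transport terms
contribute $O(mm_VD_V)$.

\step{Step 2. Temperature.}
The difference of the sources is
\[
 -u\cdot\nabla\sigma-z\cdot\nabla\tilde\tau+\chi a\Delta\sigma
 +\chi[a]\Delta\tilde\tau+B[\Gamma+\tilde\Gamma,\Gamma_V]
 +[B][\tilde\Gamma,\tilde\Gamma].
\]
Its $L^2$ norm is $O(ED_V+DE_V)$, by $H^2\subset L^\infty$ and
$H^1\subset L^4\cap L^6$. We pair it with $\pa^{2\beta}\sigma$, whose
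norm is $O(D_V)$.

\step{Step 3. Velocity convection.}
After integrating $u\cdot\nabla\pa^\beta z$ by parts, the integrands are
\[
 \Div u\,|\pa^\beta z|^2,\qquad
 \pa^\beta u_j\,\pa_jz\cdot\pa^\beta z\ \ (|\beta|=1),\qquad
 \pa^\gamma z_j\,\pa_j\pa^{\beta-\gamma}\tilde u\cdot\pa^\beta z
 \ \ (\gamma\le\beta).
\]
In each we single out one factor: $\Div u$, or the factor carrying
$\pa_j$ if $j\le2$, or the third component if $j=3$. Its $H^1$ norm is
$O(D)$ if it comes from $U$ or $\tilde U$, and $O(D_V)$ if it comes
from $V$. Measure it in $\|\cdot\|_{\infty,2}$ and the other two factors
in $\|\cdot\|_{2,4}$. This gives $O(Dm_V^2)$ or $O(D_Vmm_V)$.

\step{Step 4. Viscosity and pressure.}
The remaining terms of the velocity source are
\[
 [a]\cL\tilde u+[b]\nabla(\tilde q+\tilde\tau)+a\cL z+b\nabla(r+\sigma).
\]
We use $\|fgh\|_1\le\|f\|_{\infty,4}\|g\|\|h\|_{2,4}$ with
$h=\pa^\beta z$. Each of the first two terms is a product of $H^1$
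functions with norms $O(m_V)$ and $O(D)$. Taking an undifferentiated
factor as $f$ gives $O(Dm_V^2)$.
In the last two, integrate $a\cL\pa^\beta z$ and
$b\nabla\pa^\beta(r+\sigma)$ by parts once. If no derivative falls on
$a$ or $b$, the derivative moved onto $\pa^\beta z$ is $\nabla_h$ or
$\Div$, and we get $O(ED_V^2)$. Every other term contains
$f=\nabla(a,b)$, with $\|f\|_{\infty,4}\les m$, and a factor $g$ with
$\|g\|\les D_V$. It is therefore $O(mm_VD_V)$.
\end{proof}

Lemma~\ref{lem:aniso} is not needed for the following bounds, which
come from \eqref{eq:prod} after splitting
$u\cdot\nabla=u_h\cdot\nabla_h+u_3\pa_3$:
\begin{equation}\label{eq:FH1}
 \|AU\|_{H^1}\les D,\qquad\|F(U)\|_{H^1}\les ED .
\end{equation}
Thus a solution with $E\le1$ and $D\in L^2$ has $U_t\in L^2_tH^1$.
For two such solutions the $H^1$ energy identity needs no
regularization, and for $|\beta|\le1$ it reads
\begin{equation}\label{eq:identity}
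\begin{aligned}
 \tfrac12(\|\pa^\beta V\|_\omega^2)'+\nu_h\|\nabla_h\pa^\beta z\|^2
 +\nu_c\|\Div\pa^\beta z\|^2&+\omega\chi\|\nabla\pa^\beta\sigma\|^2\\
 &=O(ED_V^2+DE_VD_V).
\end{aligned}
\end{equation}
If $E$ is below a fixed $\delta_*\le1$, absorption gives
\begin{equation}\label{eq:stability}
 \Bigl(\sum_{|\beta|\le1}\|\pa^\beta V\|_\omega^2\Bigr)'
 +c_*\|\Gamma_V\|_{H^1}^2\les(1+D^2)E_V^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:global}}\leavevmode

\step{Step 1. Global approximate solutions.}
Let $J_n$ be the Fourier projection onto $|\xi|\le n$. The equation
$U_t=AU+J_nF(U)$, with $U(0)=J_nU_0$, is a locally Lipschitz ODE in
$J_nL^2$. We claim that, while $E\le1/2$,
\begin{equation}\label{eq:pairing}
 |\ip{\pa^\gamma F_i(U)}{\pa^\gamma U_i}|\les ED^2,\qquad|\gamma|\le2 .
\end{equation}
For $\gamma\ne0$, apply Lemma~\ref{lem:diff} to $U$ and a translate,
divide by $\ell^2$, use \eqref{eq:quot}, and let $\ell\to0$.
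For $\gamma=0$, transport contributes at most
$\|\Div u\|_{\infty,2}\|U\|_{2,4}^2\les ED^2$. The other terms
contribute at most
$C(\|(a,b)\|_6D\|U\|_3+\|\Gamma\|^2\|\tau\|_\infty)\les ED^2$.

Apply \eqref{eq:lin} to $U$ and to each $\pa_kU$. The projection $J_n$
drops out of the pairings. By \eqref{eq:FH1} and \eqref{eq:pairing},
the energy $\mathcal E=\cH(U)+\sum_k\cH(\pa_kU)\simeq E^2$ satisfies
\[
 \mathcal E'+c_*D^2\les ED^2 .
\]
For small $\delta_2$, the approximate solutions $U_n$ are therefore
global and satisfy \eqref{eq:global} uniformly, with $E\le\delta_*/4$.

\step{Step 2. Passage to the limit.}
By \eqref{eq:FH1}, $\pa_tU_n$ is bounded in $L^2(0,\infty;H^1)$.
The theorems of Rellich and Ascoli give a subsequence that converges in
$C([0,T];H^s_{\rm loc})$ for all $T$ and $s<2$, and weakly in $H^2$ at
each time. So $U_n$ converges locally uniformly and $\nabla U_n$
converges in $L^2_{\rm loc}$. As $F$ is linear in the second
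derivatives, $F(U_n)\to F(U)$ in distributions. Also
$(I-J_n)F(U_n)\to0$ in $L^2_tL^2$ by \eqref{eq:FH1}. The limit solves
\eqref{eq:U}, has the datum $U_0$, and inherits \eqref{eq:global}.
It is continuous in $H^1$ and weakly continuous in $H^2$.

\step{Step 3. Continuity in $H^2$.}
Fix a direction $e_k$ and put
$Z_\ell(t)=\sum_{|\beta|\le1}\|\pa^\beta\delta_\ell U(t)\|_\omega^2$.
Translates of $U$ are solutions. Thus \eqref{eq:identity} and
\eqref{eq:quot} give, uniformly in $\ell$,
\begin{equation}\label{eq:Z}
 |Z_\ell(t)-Z_\ell(s)|\les\int_s^tD^2\dd t',\qquad 0\le s\le t .
\end{equation}
Letting $\ell\to0$ shows that
$\sum_{|\beta|\le1}\|\pa^\beta\pa_kU(t)\|_\omega^2$ is continuous.
With weak continuity, this proves $U\in C([0,\infty);H^2)$. The stated
regularity of $U_t$ follows from \eqref{eq:U}, \eqref{eq:prod} and
\eqref{eq:FH1}.

\step{Step 4. Uniqueness.}
Suppose another solution in the stated class agrees with $U$ up to a
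time $t_0\ge0$. By continuity it stays small for a short time after
$t_0$. There it agrees with $U$, by \eqref{eq:stability} and Gronwall's
inequality. Hence the two solutions agree for all time.\qed

\medskip
Steps 2--4 apply equally to a sequence of exact solutions. We record
the consequence for Section~\ref{sec:sharp}: for data of norm at most
$\delta_2$,
\begin{equation}\label{eq:weak}
 U_{0,n}\rightharpoonup U_0\text{ in }H^2\quad\Longrightarrow\quad
 U_n(t)\rightharpoonup U(t)\text{ in }H^2\text{ for every }t .
\end{equation}

\section{Decay through second order}\label{sec:decay}

Let $\eps=\cJ_2$ be small, so that $E\les\eps$. The system splits into
\begin{equation}\label{eq:split}
 v_t-\nu_h\Delta_hv=\PP F_2,\qquad W_t=AW+(F_1,\QQ F_2,F_3).
\end{equation}
We write $f_L,f_H$ for the Fourier restrictions of $f$ to $|\xi|\le1$
and $|\xi|>1$. Likewise $f^\flat,f^\sharp$ are the restrictions to
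$|\xi_h|\le1$ and $|\xi_h|>1$. Put $I_t=[t-1,t]\cap[0,\infty)$ and
\[
 Y=\|(\cL u,\Delta\tau)\|_{H^1}
 \simeq\|\nabla_h^2u\|_{H^1}+\|\nabla^2(w,\tau)\|_{H^1}.
\]

\subsection{The bootstrap norm and the nonlinear sources}

Let $M=M(T)$ be the least number $M\ge\eps$ such that, on $[0,T]$,
\begin{equation}\label{eq:M}
\begin{gathered}
 \|W_L\|+\|v_3\|\le M\jt^{-3/4},\quad
 \|\nabla^3W_L\|\le M\jt^{-9/4},\quad
 \|W_H\|_{H^2}\le M\jt^{-2},\\
 \|v\|\le M\jt^{-1/2},\quad
 \|\nabla_h^2v\|\le M\jt^{-3/2},\quad
 \|Y\|_{L^2(I_t)}\le M\jt^{-5/4},\\
 \|v_3\|_{\infty,2}\le M\jt^{-1},\quad
 \|\nabla_h^2v_3\|+\|\nabla_hv_3\|_{\infty,4}\le M\jt^{-7/4}.
\end{gathered}
\end{equation}
By Theorem~\ref{thm:global}, $M(T)$ is continuous and $M(0)\les\eps$.
Assume $M\le1$. Put
\[
 y(t)=M+\jt^{5/4}Y(t),\qquad\text{so that}\quad\|y\|_{L^2(I_t)}\les M .
\]
In the table below, an entry $\gamma$ means that the norm is
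$O(M\jt^{-\gamma})$.
\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
 &\|\cdot\|&\|\cdot\|_{2,4}&\|\cdot\|_{\infty,2}
 &\|\cdot\|_{\infty,4}&\|\cdot\|_\infty\\ \hline
 u&1/2&3/4&3/8&&7/8\\
 \nabla u&1/4&1/2&&&\\
 \Gamma&1&5/4&7/8&9/8&\\
 u_3,\ W,\ a,\ b&3/4&&1&&3/2\\
 \nabla_hu_3&5/4&&&7/4&\\
 \nabla W,\ \nabla a,\ \nabla b&5/4&&3/2&7/4&\\
 \nabla\Gamma&3/4&&&&\\
 \nabla_h\Gamma&3/2&&&&\\
 \nabla^2W&7/4&&&&
\end{array}
\end{equation}
The first column is Fourier interpolation between \eqref{eq:M} and
$\|\pa_3^2u\|\les\eps$. For instance,
$\|\nabla_h\pa_3u\|^2\le\|\nabla_h^2u\|\|\pa_3^2u\|$. The other columns
follow from \eqref{eq:M} and \eqref{eq:aniso}. For $v_3$ in $L^\infty$
we use $\|g\|_\infty^3\les\|g\|_{\infty,2}\|\nabla_hg\|_{\infty,4}^2$,
a consequence of the last inequality in \eqref{eq:aniso}. Finally,
\begin{equation}\label{eq:dGamma}
 \|\nabla\Gamma\|_{2,4}\les\|\nabla\Gamma\|^{1/2}Y^{1/2}\les y\jt^{-1}.
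\end{equation}

We say that a source norm has \emph{rate} $\gamma$ if it is
$O(My\jt^{-\gamma})$. Put $S=|\nabla_hu|^2$ and
$N=F+(0,\pa_3(u_3u),0)$.

\begin{lemma}[Source estimates]\label{lem:sources}
The following rates hold:
\begin{align}
 \|N\|_1+\|u_3u\|_1+\|(F_2,\,u_3u,\,\pa_3(u_3u))\|_{2,1}
      &:\quad5/4,\label{S1}\\
 \|\pa_3F_2\|_{2,1}&:\quad1,\label{S2}\\
 \|F\|:\quad7/4,\qquad\qquad\|F\|_{H^1}&:\quad3/2,\label{S3}\\
 \|(\nabla_hF_2,\ \Div F_2,\ \nabla F_1,\ \nabla(F_3-\kappa_1S))\|
      &:\quad9/4,\label{S4}\\
 \|\nabla S\|&:\quad17/8,\label{S5}\\
 \|(F_1,\ F_3,\ S,\ (\Div F_2)_L)\|&:\quad19/8.\label{S6}
\end{align}
\end{lemma}
\begin{proof}
Consider first the terms $aX$ and $bX$, where $X$ is $\cL u$,
$\nabla(q+\tau)$ or $\Delta\tau$. Here $\|X\|_{H^1}\les y\jt^{-5/4}$.
These terms have rate $2$ in $L^1$, and rate $11/4$ in $H^1$ by
\eqref{eq:prod}. They and their vertical derivatives have rate $9/4$ in
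$\|\cdot\|_{2,1}$. This is enough for every line.

The other terms are sums of the products listed below, with bounded
coefficients. Each exponent is read from \eqref{eq:table} or
\eqref{eq:dGamma}, using \eqref{eq:holder} or
$\|fg\|\le\|f\|_\infty\|g\|$. In the term $\nabla W\,\Gamma\Gamma$ all
three factors are taken in $L^6$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 \text{source}&\text{norm}&\text{products and their rates}\\ \hline
 N,\ u_3u&L^1&u\Gamma:\frac12+1;\quad u\nabla W:\frac12+\frac54;\quad
     \Gamma\Gamma:1+1;\quad u_3u:\frac34+\frac12\\
 F_2,\ u_3u,\ \pa_3(u_3u)&(2,1)&u\Gamma:\frac38+1;\quad
     u_3\pa_3u:1+\frac14;\quad u_3u:1+\frac12\\
 \pa_3F_2&(2,1)&\Gamma\pa_3u:\frac78+\frac14;\quad
     u\nabla\Gamma:\frac38+\frac34;\quad u_3\pa_3^2u:1+0\\
 F_2&L^2&u\Gamma:\frac78+1;\quad u_3\pa_3u:\frac32+\frac14\\
 \pa_3F_2&L^2&\Gamma\pa_3u:\frac98+\frac12;\quad
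     u\nabla\Gamma:\frac78+\frac34;\quad u_3\pa_3^2u:\frac32+0\\
 F_1,\ F_3,\ S&L^2&u\nabla W:\frac34+\frac74;\quad
     \Gamma\Gamma:\frac98+\frac54\\
 \nabla_hF_2&L^2&\Gamma\Gamma;\quad
     \nabla_hu_3\,\pa_3u:\frac74+\frac12;\quad
     u\nabla_h\Gamma:\frac78+\frac32;\quad
     u_3\nabla\Gamma:\frac32+\frac34\\
 \Div F_2&L^2&\Gamma\Gamma;\quad\nabla_hu_3\cdot\pa_3u_h;\quad
     u\nabla^2W:\frac78+\frac74\\
 \nabla S&L^2&\Gamma\nabla\Gamma:\frac98+1\\
 \nabla F_1,\ \nabla(F_3-\kappa_1S)&L^2&\nabla W\nabla u:\frac74+\frac12;
     \quad u\nabla^2W;\quad\nabla W\nabla\Gamma:\frac74+1;\\
 &&\nabla W\,\Gamma\Gamma:\frac74+\frac34+\frac34;\quad
     W\Gamma\nabla\Gamma:\frac32+\frac98+1
\end{array}
\]
The row for $\Div F_2$ comes from
$\Div(u\cdot\nabla u)=\sum\pa_iu_j\pa_ju_i+u\cdot\nabla\Div u$.
Only one of its products has rate below $19/8$, namely
\[
 \nabla_hu_3\cdot\pa_3u_h
 =\pa_3(u_h\cdot\nabla_hu_3)-u_h\cdot\nabla_h\pa_3u_3 .
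\]
On $|\xi|\le1$ the outer $\pa_3$ is bounded. The product
$u_h\cdot\nabla_hu_3$ has rate $\frac34+\frac74$, and the last term is
of type $u\nabla_h\Gamma$. This completes \eqref{S6}.
\end{proof}

\subsection{Two time integrals}

\begin{lemma}\label{lem:duhamel}
Let $g(t,\zeta)\ge0$, where $\zeta\in\R^n$, $|\zeta|\le1$ and
$n\in\{2,3\}$. Suppose that $\sup_\zeta g$ has rate $\gamma_0$ and that
$\||\zeta|^jg\|_{L^2_\zeta}$ has rate $\gamma_1$. Then, for
$k\ge j\ge0$,
\begin{multline*}
 \Bigl\||\zeta|^k\int_0^te^{-c_*(t-s)|\zeta|^2}g(s,\zeta)\dd s
      \Bigr\|_{L^2_\zeta}\\
 \les M^2\Bigl(\jt^{-n/4-k/2}\int_1^{2+t}s^{-\gamma_0}\dd s
       +\jt^{-\gamma_1}\int_1^{2+t}s^{-(k-j)/2}\dd s\Bigr).
\end{multline*}
\end{lemma}
\begin{proof}
For $s\le t/2$ use
$\||\zeta|^ke^{-c_*(t-s)|\zeta|^2}\|_{L^2_\zeta}\les\jt^{-n/4-k/2}$.
For $s\ge t/2$ use
$|\zeta|^{k-j}e^{-c_*(t-s)|\zeta|^2}\les\langle t-s\rangle^{-(k-j)/2}$.
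On a unit interval these weights vary by a bounded factor, and
$\int y\les M$.
\end{proof}

At high frequency we use Gronwall's inequality, recalling that
$\int D^2\les1$. Suppose that $X,K\ge0$ satisfy
$X'+c_*(X+K^2)\les D^2X+g^2$ and that
$\|g\|_{L^2(I_t)}\le K_0\jt^{-\gamma}$. Then
\begin{equation}\label{eq:gronwall}
 X(t)^{1/2}+\|K\|_{L^2(I_t)}\les X(0)^{1/2}e^{-c_*t}+K_0\jt^{-\gamma}.
\end{equation}
The left side is $o(t^{-\gamma})$ if $\|g\|_{L^2(I_t)}$ is. In
particular, testing $f_t-\nu_h\Delta_hf=g$ with $-\Delta_hf^\sharp$
gives
\begin{equation}\label{eq:heat}
 \|\nabla_hf^\sharp(t)\|+\|\Delta_hf^\sharp\|_{L^2(I_t;L^2)}
 \les\|\nabla_hf(0)\|e^{-c_*t}+K_0\jt^{-\gamma}
\end{equation}
whenever $\|g\|_{L^2(I_t;L^2)}\le K_0\jt^{-\gamma}$.

\subsection{Closing the bootstrap}

\begin{proposition}\label{prop:boot}
For small $\eps$ we have $M(T)\les\eps$ uniformly in $T$, and
\begin{equation}\label{eq:quadratic}
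\begin{gathered}
 \|W-W^\lin\|\les\eps^2\jt^{-3/4},\qquad
 \|v-v^\lin\|\les\eps^2\jt^{-1/2},\\
 \|\pa_3(v-v^\lin)\|\les\eps^2\jt^{-1/2}\log(2+t).
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Put $M_1=\eps+M^2$. We bound each norm in \eqref{eq:M} with $CM_1$ in
place of $M$. In Steps 1--3 the Fourier amplitude of the datum is
$O(\eps)$, so the linear solution contributes
$O(\eps\jt^{-n/4-k/2})$ in the notation of Lemma~\ref{lem:duhamel}.

\step{Step 1. The part $W_L$.}
Use Lemmas~\ref{lem:linear} and~\ref{lem:duhamel} with $n=3$ and
$g=|(\widehat F_1,\QQ\widehat F_2,\widehat F_3)|$. By \eqref{S1},
$\gamma_0=5/4$. By \eqref{S3} and \eqref{S6}, we may take
$(k,j,\gamma_1)=(0,0,7/4)$ or $(3,1,19/8)$. Hence
\begin{equation}\label{eq:WL}
 \|(W-W^\lin)_L\|\les M^2\jt^{-3/4},\qquad
 \|\nabla^3W_L\|\les M_1\jt^{-9/4}.
\end{equation}

\step{Step 2. The part $v^\flat$.}
Let $\cF$ be the horizontal Fourier transform. It satisfies
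$\|\cF f(\xi_h,\cdot)\|_{L^2(\R)}\le\|f\|_{2,1}$, and $\PP$ is a
contraction on $L^2(\R)$ for each $\xi_h$.
Take $n=2$, $g=\|\cF F_2\|_{L^2(\R)}$ and $\gamma_0=5/4$, with
$(k,j,\gamma_1)=(0,0,7/4)$ or $(3,1,9/4)$. Then
\begin{equation}\label{eq:vflat}
 \|(v-v^\lin)^\flat\|\les M^2\jt^{-1/2},\qquad
 \|\nabla_h^3v^\flat\|\les M_1\jt^{-2}.
\end{equation}
Interpolation gives the required bound for $\nabla_h^2v^\flat$.
Next take $g=\|\cF\pa_3F_2\|_{L^2(\R)}$, $\gamma_0=1$ and
$(j,\gamma_1)=(0,3/2)$. For $k=0,2$ we obtain
\begin{equation}\label{eq:vvert}
 \|\nabla_h^k\pa_3(v-v^\lin)^\flat\|\les M^2\jt^{-(1+k)/2}\log(2+t).
\end{equation}
For the linear part,
\begin{equation}\label{eq:vlin}
 \|\nabla_h^2\pa_3v^{\lin,\flat}\|^2
 \le\|\nabla_h^4v^{\lin,\flat}\|\|\pa_3^2v^\lin\|
 \les\eps\jt^{-5/2}\|\pa_3^2v^\lin\|.
\end{equation}
The last factor is at most $\eps$. It tends to zero by dominated
convergence.

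\step{Step 3. The part $v_3^\flat$.}
The third row of $\PP$ is
$(-\xi_3\xi_1,-\xi_3\xi_2,|\xi_h|^2)/|\xi|^2$. For fixed $\xi_h$ it acts
by convolution in $x_3$, with kernels bounded by
$|\xi_h|e^{-|\xi_h||x_3|}$. For $p\in\{2,\infty\}$ put
\[
 \varphi_p[f](\xi_h)=|\xi_h|^{1/p-1}\|\cF(\PP f)_3(\xi_h,\cdot)\|_{L^p(\R)}.
\]
Young's inequality gives the first two of the bounds
\[
 \varphi_p[f]\les\|f\|_1,\qquad
 \varphi_p[f]\les|\xi_h|^{-1/2}\|\cF f\|_{L^2(\R)},\qquad
 \varphi_p[\pa_3f]\les\|(f,\pa_3f)\|_{2,1}.
\]
The third holds for $|\xi_h|\le1$, because
$(\PP\pa_3f)_3=-\Div_h(\PP f)_h$ and $H^1(\R)\subset L^p(\R)$.
Take $n=2$ and $g=\varphi_p[F_2]$. Since $F_2=N_2-\pa_3(u_3u)$, we have
$\gamma_0=5/4$ by \eqref{S1}. By \eqref{S3} and \eqref{S4}, we may take
$(j,\gamma_1)=(1/2,7/4)$ or $(3/2,9/4)$. Choosing $j$ with
$0\le k-j<2$, we find
\[
 \||\xi_h|^k\varphi_p[u(t)]\|_{L^2(|\xi_h|\le1)}\les M_1\jt^{-(1+k)/2},
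 \qquad\tfrac12\le k<\tfrac72 .
\]
With $p=2$ and $k=1/2,5/2$, this bounds $\|v_3^\flat\|$ and
$\|\nabla_h^2v_3^\flat\|$. With $p=\infty$ and $k=1,5/2$, it bounds
$\|v_3^\flat\|_{\infty,2}$ and $\|\nabla_hv_3^\flat\|_{\infty,4}$; for
the latter use $\dot H^{1/2}(\R^2)\subset L^4$. These are the exponents
in \eqref{eq:M}. We shall also need
\begin{equation}\label{eq:v3inf}
 \|\nabla_hv_3^\flat\|_\infty
 \les\int_{|\xi_h|\le1}|\xi_h|^2\varphi_\infty[u]\dd\xi_h
 \les M_1\jt^{-2}.
\end{equation}
To see this, split at $|\xi_h|=\jt^{-1/2}$ and use Cauchy--Schwarz with
$k=1$ and $k=13/4$.

\step{Step 4. The part $v^\sharp$.}
Apply \eqref{eq:heat} to $\nabla_hv$ and $\pa_3v$, with \eqref{S4} and
\eqref{S3}:
\begin{equation}\label{eq:vsharp}
\begin{aligned}
 \|\nabla_h^2v^\sharp\|+\|\nabla_h^3v^\sharp\|_{L^2(I_t;L^2)}
     &\les M_1\jt^{-9/4},\\
 \|\nabla_h^2\pa_3v^\sharp\|_{L^2(I_t;L^2)}&\les M_1\jt^{-3/2}.
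\end{aligned}
\end{equation}
Since $\|\nabla v_3^\sharp\|\les\|\nabla_hv^\sharp\|$, all pointwise
norms of $v^\sharp$ and $v_3^\sharp$ in \eqref{eq:M} are
$O(\|\nabla_h^2v^\sharp\|)$, by \eqref{eq:aniso}.

\step{Step 5. The part $W_H$.}
Apply \eqref{eq:linH} to $\delta_\ell W_H$. The $L^2$ norm of its source
is at most $C\|(\nabla F_1,\Div F_2,\nabla F_3)\|$, which has rate
$17/8$. In the density pairing, write
$F_1=-u\cdot\nabla q_H-u\cdot\nabla q_L$. We have
\[
 \delta_\ell(u\cdot\nabla q_H)
 =u(\cdot+\ell e_k)\cdot\nabla\delta_\ell q_H
   +\delta_\ell u\cdot\nabla q_H ,
\]
so this part contributes $O(m\|q_H\|_{H^2}^2)$ by \eqref{eq:transport}.
For the other part, the inequalities of Agmon and Bernstein give
\[
 \|u\cdot\nabla q_L\|_{H^2}\les E\|\nabla q_L\|_{W^{2,\infty}}
 \les E\|\nabla^2q_L\|^{1/2}\|\nabla^3q_L\|^{1/2}\les EM\jt^{-2}.
\]
Integrate in time, let $\ell\to0$, and sum over the directions.
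Young's inequality absorbs $m\le D^{1/2}$ at the cost of $CD^2$. Thus
$X=\sum_k\cH(\pa_kW_H)\simeq\|W_H\|_{H^2}^2$ satisfies, in
distributions,
\begin{equation}\label{eq:X}
 X'+c_*\bigl(X+\|(w,\tau)_H\|_{H^3}^2\bigr)
 \les D^2X+\bigl(EM\jt^{-2}+My\jt^{-17/8}\bigr)^2 .
\end{equation}
By \eqref{eq:gronwall},
\begin{equation}\label{eq:WH}
 \|W_H\|_{H^2}+\|(w,\tau)_H\|_{L^2(I_t;H^3)}
 \les\eps e^{-c_*t}+M^2\jt^{-2}.
\end{equation}

\step{Step 6. Conclusion.}
The estimates \eqref{eq:WL}--\eqref{eq:vlin}, \eqref{eq:vsharp} and
\eqref{eq:WH} also give $\|Y\|_{L^2(I_t)}\les M_1\jt^{-5/4}$.
Hence $M\les\eps+M^2$, and $M\les\eps$ by continuity.
The low-frequency parts of \eqref{eq:quadratic} are
\eqref{eq:WL}, \eqref{eq:vflat} and \eqref{eq:vvert}. On the
high-frequency parts the semigroups decay exponentially, so Duhamel's
formula and \eqref{S3} give $O(\eps^2\jt^{-3/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}(i) and (ii)}

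Part (i) is contained in \eqref{eq:M} and \eqref{eq:table}. The $L^p$
bounds follow by interpolating between $p=2$ and $p=\infty$.

By (i), $\|U(t)\|_{H^1}\to0$. So $Z_\ell(t)\to0$ for each fixed $\ell$,
and \eqref{eq:Z} gives $Z_\ell(s)\les\int_s^\infty D^2$. Letting
$\ell\to0$, we obtain
\[
 \|\nabla U(s)\|_{H^1}^2\les\int_s^\infty D^2\dd t\longrightarrow0 .
\]
Thus $E\to0$. The other limits in (ii) follow from
\[
 \|\pa_3u\|^2\le\|u\|E,\qquad
 \|\nabla_h\pa_3u\|^2\le\|\nabla_h^2u\|E,\qquad
 \pa_3^2u_3=\pa_3\Div w-\Div_h\pa_3u_h.\qed
\]

\medskip
We note two further limits. Now that $E\to0$, \eqref{eq:X} gives the
first, and \eqref{eq:vvert}, \eqref{eq:vlin} and \eqref{eq:vsharp} give
the second:
\begin{equation}\label{eq:littleo}
 \|W_H\|_{H^2}=o(t^{-2}),\qquad
 \|\nabla_h^2\pa_3v\|_{L^2(I_t;L^2)}=o(t^{-5/4}).
\end{equation}

\section{Third-order decay and the thermal contribution}\label{sec:third}

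From now on $M\les\eps$. Since $U\in C_tH^2$, a bound on spatial
derivatives that holds for almost every $t$ extends to every $t$ by
weak lower semicontinuity.

\subsection{Time derivatives}

\begin{lemma}\label{lem:Ut}
For $t\ge1/2$,
\[
 \|U_t(t)\|_{H^1}+\|\Gamma_t\|_{L^2(t,t+1;H^1)}+Y(t)\les\eps t^{-5/4}.
\]
For each datum, $\|\nabla U_t(t)\|=o(t^{-5/4})$.
\end{lemma}
\begin{proof}
By \eqref{eq:U} and Section~\ref{sec:decay},
\[
 \|U_t\|_{L^2(I_t;H^1)}\les\eps\jt^{-5/4},\qquad
 \|\nabla U_t\|_{L^2(I_t;L^2)}=o(t^{-5/4}).
\]
The second estimate uses \eqref{eq:littleo}. The quotient
$V(t)=(U(t+\ell)-U(t))/\ell$ inherits both bounds, uniformly for
$0<\ell<1$. It also satisfies \eqref{eq:identity} and
\eqref{eq:stability}, because these are homogeneous in $V$.
Choose $s\in[t-1/2,t]$ where $E_V^2$ does not exceed its average, and
integrate \eqref{eq:stability} from $s$. This gives
\[
 E_V(t)+\|\Gamma_V\|_{L^2(t,t+1;H^1)}\les\eps t^{-5/4}.
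\]
Next choose $s$ where $\|\nabla V\|^2$ does not exceed its average, and
integrate \eqref{eq:identity} for $|\beta|=1$:
\[
 \|\nabla V(t)\|^2\les\int_{t-1/2}^t
   \bigl(\|\nabla V\|^2+ED_V^2+DE_VD_V\bigr)\dd t'=o(t^{-5/2}).
\]
Here we used $E\to0$ and $\|D\|_{L^2(t-1,t+1)}\to0$. Both estimates are
uniform in $\ell$, so they pass to $U_t$. Finally, by \eqref{eq:U} and
\eqref{S3},
\[
 Y\les\|U_t\|_{H^1}+\|\nabla W\|_{H^1}+\|F\|_{H^1}
 \les\eps t^{-5/4}+\eps Y .
\]
As $Y$ is finite almost everywhere, the last term can be absorbed.
\end{proof}

Thus $y\les\eps$ for $t\ge1/2$, and a source of rate $\gamma$ is
$O(\eps^2t^{-\gamma})$ pointwise in time.

\begin{lemma}\label{lem:high}
For $t\ge1/2$,
\[
 \|\nabla_hv_t^\sharp\|+\|(\Div w,w_t,\tau_t)_H\|_{H^1}
 \les\eps e^{-c_*t}+\eps^2t^{-9/4}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:U},
\[
 \|\Gamma_t\|\les\|(\nabla^2W,\ \nabla_h^3v,\ \nabla^3w,\ \nabla^3\tau,\
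        \nabla_hF_2,\ \Div F_2,\ \nabla F_3)\|.
\]
Section~\ref{sec:decay} therefore gives
$\|\Gamma_t\|_{L^2(t,t+1;L^2)}\les\eps t^{-7/4}$. We list the terms of
$\pa_t(F_2,F_3)$ with their decay exponents in $L^2(t,t+1;L^2)$, using
this bound, Lemma~\ref{lem:Ut} and \eqref{eq:table}. The letter $X$ has
the same meaning as in the proof of Lemma~\ref{lem:sources}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
 u\Gamma_t:\frac78+\frac74,&
 u_3\pa_3u_t:\frac32+\frac54,&
 u_t\Gamma:\frac54+\frac54,&
 (u_3)_t\,\pa_3u:\frac74+\frac12,\\
 (a,b)X_t:\frac32+\frac54,&
 (a,b)_tX:\frac54+\frac54,&
 \Gamma\Gamma_t:\frac98+\frac54,&
 B_t[\Gamma,\Gamma]:\frac54+\frac34+\frac34.
\end{array}
\]
In the third and fourth terms the time derivative is measured in
$\|\cdot\|_{\infty,4}$; note that
$\|(u_3)_t\|_{\infty,4}\les\|\Gamma_t\|$. The sixth term uses
$L^4\cdot L^4$, and the last uses $L^6$ for each factor. Hence
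\[
 \|\pa_t(F_2,F_3)\|_{L^2(t,t+1;L^2)}\les\eps^2t^{-9/4}.
\]
Estimate \eqref{eq:heat}, started at time $1/2$, now bounds
$\nabla_hv_t^\sharp$. Since $q_t=-\Div w+F_1$, the triple
$V=(-\Div w,w_t,\tau_t)_H$ solves
\[
 V_t=AV+\bigl(0,\ \QQ\pa_tF_2-c^2\nabla F_1,\ \pa_tF_3\bigr)_H .
\]
Its density source vanishes. So \eqref{eq:linH}, \eqref{S4} and
\eqref{eq:gronwall}, again from time $1/2$, finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}(iii)}\leavevmode

\step{Step 1. Velocity.}
We read the spatial derivatives from \eqref{eq:U} and \eqref{eq:split}:
\begin{align*}
 \|\nabla_h^2\pa_3u\|&\les\|\nabla\cL u\|
     \les\|\nabla U_t\|+\|\nabla^2W\|+\|F\|_{H^1},\\
 \|\nabla_h^3v^\sharp\|&\les\|\nabla_hv_t^\sharp\|+\|\nabla_hF_2\|
     \les\eps t^{-9/4},\\
 \|\nabla^3w_H\|&\les\|\nabla(w_t)_H\|+\|W_H\|_{H^2}+\|\Div F_2\|
     \les\eps e^{-c_*t}+\eps^2t^{-2}.
\end{align*}
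With \eqref{eq:WL}, \eqref{eq:vflat} and Lemma~\ref{lem:Ut}, this proves
\eqref{eq:u3rd} and the bound for $w$ in \eqref{eq:W3rd}. The two
refinements for a fixed datum follow from Lemma~\ref{lem:Ut} and
\eqref{eq:littleo}.

\step{Step 2. Temperature.}
The left side of \eqref{eq:thermal} equals
$\chi^{-1}\|\nabla(\chi\Delta\tau+\kappa_1S)\|$. On $|\xi|\le1$ we bound
the two terms separately, by \eqref{eq:WL} and \eqref{S6}. On $|\xi|>1$
we use
\[
 \chi\Delta\tau+\kappa_1S=\tau_t+\alpha\Div w-(F_3-\kappa_1S),
\]
Lemma~\ref{lem:high} and \eqref{S4}. This proves \eqref{eq:thermal}.
Together with \eqref{S5}, it gives the bound for $\tau$ in
\eqref{eq:W3rd}. By (ii), $\|\nabla\Gamma\|=o(t^{-3/4})$. Then
\eqref{eq:dGamma} improves \eqref{S5} to $o(t^{-17/8})$, and the same
follows for $\|\nabla^3\tau\|$.

\step{Step 3. Gradient bounds.}
Agmon's inequality, applied separately at low and high frequency, gives
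$\|\nabla(w,\tau)\|_\infty\les\eps t^{-2}$. By \eqref{eq:aniso},
\[
 \|\nabla_hv_3^\sharp\|_\infty^2
 \les\|\nabla\nabla_hv_3^\sharp\|\|\nabla\nabla_h^2v_3^\sharp\|
 \les\|\nabla_h^3v^\sharp\|^2 ,
\]
while $\nabla_hv_3^\flat$ is bounded by \eqref{eq:v3inf}. Also
\[
 \|\nabla_hu\|_\infty^2
 \les\|\Gamma\|_{\infty,4}\|\nabla_h^3u\|^{1/2}\|\nabla_h^2\pa_3u\|^{1/2}
 \les\eps^2t^{-11/4}.
\]
Since $\pa_3u_3=\Div w-\Div_hu_h$, this proves \eqref{eq:lip}. The
statement for $\theta=\bar\theta e^\tau$ follows from
\[
 \|\nabla^3(e^\tau-1-\tau)\|
 \les\|\tau\|_\infty\|\nabla^3\tau\|
   +\|\nabla\tau\|_\infty\|\nabla^2\tau\|+\|\nabla\tau\|_6^3
 \les\eps t^{-9/4}.\qed
\]

\section{Sharpness of the third-order rates}\label{sec:sharp}

\subsection{From a family of data to a fixed datum}

Let $f$ be $\pa_3^3\tau$ or $\pa_3^3w_3$. For integers $T\ge1$ put
$\Lambda_T(U_0)=T^{-1/2}\|f\|_{L^2(T,2T;L^2)}$.

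\begin{lemma}\label{lem:baire}
Let $\mathcal X\subset H^2$ be a continuously embedded Banach space of
data on which vertical translations act isometrically. Suppose that for
each $\beta>\beta_0$ there are data $P_T\to0$ in $\mathcal X$ with
$T^\beta\Lambda_T(P_T)\to\infty$. Then every small ball about $0$ in
$\mathcal X$ contains a datum satisfying \eqref{eq:sharp}.
\end{lemma}
\begin{proof}
The functional $\Lambda_T$ is translation invariant. By
\eqref{eq:weak}, it is lower semicontinuous under weak $H^2$
convergence of small data. Fix $\beta>\beta_0$ and $n\ge1$. Let
$O_{\beta,n}$ be the set of data in the open ball such that
$T^\beta\Lambda_T>n$ for some $T\ge n$. This set is open.

It is also dense. Given $U_0$ in the ball, choose $T\ge n$ so large that
$P_T$ is as small as we wish and $T^\beta\Lambda_T(P_T)>n$. As
$s\to\infty$ we have $P_T+U_0(\cdot+se_3)\rightharpoonup P_T$. Hence
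$U_0+P_T(\cdot-se_3)\in O_{\beta,n}$ for large $s$.

By Baire's theorem, some datum lies in every $O_{\beta_0+1/k,n}$. Since
$\|f\|_{L^2(t,t+1;L^2)}\ge\Lambda_T$ for some integer $t\in[T,2T)$, this
datum satisfies \eqref{eq:sharp}.
\end{proof}

Fix $0<\vartheta<1/8$ and put $\ell=T^{1/2}$, $\eps=T^{-\vartheta}$ and
$X=x_h/\ell$. Fix a nonzero $\psi\in C_c^\infty(\R)$, and let
\[
 \phi_s=e^{\nu_hs\Delta_X}(-\pa_2,\pa_1)\bigl(X_1e^{-|X|^2}\bigr).
\]
In each case we construct data of norm $O(\eps)$ with
$\Lambda_T\gtrsim\eps^2T^{-\beta_0}$. As $\vartheta$ is arbitrarily
small, Lemma~\ref{lem:baire} then applies. Below, $T$ is large and
$t\in[T,2T]$. By \eqref{eq:quadratic} and part (i), the remainder
$\tilde u=u-v^\lin=(v-v^\lin)+w$ satisfies
\begin{equation}\label{eq:tilde}
 \|\tilde u\|\les\eps^2T^{-1/2},\qquad
 \|\pa_3\tilde u\|\les\eps^2T^{-1/2}\log T .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:decay}(iv)(a)}

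Let $\mathcal X$ consist of the data $(0,u_0,0)$ with $(u_0)_3=0$ and
$\Div u_0=0$, normed by $\cJ_2$. For all such data $W^\lin\equiv0$.
Choose the datum for which
\[
 v^\lin=\eps\ell^{-7/4}\,(\phi_{t/T}(X),0)\,\psi(\ell^{1/2}x_3).
\]
Put $S^\lin=|\nabla_hv^\lin|^2$. Scaling gives $\cJ_2\les\eps$ and
\begin{gather*}
 \|\pa_3S^\lin\|\simeq\eps^2T^{-17/8},\qquad
 \|\nabla_h\pa_3v^\lin\|_\infty\les\eps T^{-9/8},\\
 \|\nabla_h^2v^\lin\|\les\eps T^{-3/2},\qquad
 \|\nabla_h^2\pa_3v^\lin\|\les\eps T^{-5/4}.
\end{gather*}
Interpolate \eqref{eq:tilde} with the last two bounds and with their
counterparts for $u$ in (i) and (iii). This gives
$\|\nabla_h\tilde u\|\les\eps^{3/2}T^{-1}$ and
$\|\nabla_h\pa_3\tilde u\|\les\eps^{3/2}T^{-7/8}\sqrt{\log T}$. Hence
\[
 \|\pa_3(S-S^\lin)\|
 \les\|\nabla_hu\|_\infty\|\nabla_h\pa_3\tilde u\|
    +\|\nabla_h\tilde u\|\|\nabla_h\pa_3v^\lin\|_\infty
 \les\eps^{5/2}T^{-17/8}.
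\]
Next, $\pa_3^3(-\Delta)^{-1}S=-\pa_3S+\pa_3\Delta_h\Delta^{-1}S$. The
last term has norm at most $\|\nabla_hS\|\les\eps^2T^{-23/8}$.
Therefore \eqref{eq:thermal} yields
\[
 \|\pa_3^3\tau(t)\|
 \ge\eps^2T^{-17/8}\bigl(c_*-C\eps^{1/2}-C\eps^{-1}T^{-1/8}\bigr)
 \gtrsim\eps^2T^{-17/8}.\qed
\]

\subsection{Proof of Theorem~\ref{thm:decay}(iv)(b)}

Let $\mathcal X$ be the space of all data with finite norm $\cJ_{2,1}$.

\step{Step 1. The data.}
Put $\chi'=\chi/(1+\alpha)$ and $g_s=e^{\chi's\Delta}e^{-|x|^2}$, and
define
\[
 q^*=\eps\ell^{-3}g_{t/T}(x/\ell),\qquad
 W^*=(q^*,-\chi'\nabla q^*,-q^*).
\]
Choose the datum for which $W(0)=W^*(0)$ and
\[
 v^\lin=\eps\ell^{-5/2}\,(\phi_{t/T}(X),0)\,\psi(\ell x_3).
\]
Scaling gives $\cJ_{2,1}\les\eps$ and $\|\pa_3^2v^\lin\|\les\eps$.
The triple $W^*$ solves the linear density and temperature equations
exactly. Its residual in the momentum equation has $L^2$ norm
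$O(\|\nabla^3q^*\|)=O(\eps T^{-9/4})$ for all $t\ge0$. Thus
$\|W^\lin-W^*\|\les\eps T^{-5/4}$, and \eqref{eq:quadratic} gives
$\|q-q^*\|\les\eps^2T^{-3/4}$. Both $\nabla^2q$ and $\nabla^2q^*$ have
norm $O(\eps T^{-7/4})$. Consequently
\begin{equation}\label{eq:qstar}
 \|\nabla(q-q^*)\|_{\infty,2}
 \les\|q-q^*\|^{1/4}\|\nabla^2(q-q^*)\|^{3/4}\les\eps^{5/4}T^{-3/2}.
\end{equation}

\step{Step 2. Testing the continuity equation.}
Let $\Phi=\ell^{-1/2}X_2e^{-|X|^2}\psi''(\ell x_3)$. Then
\begin{gather*}
 \|\Phi\|+\|\pa_3\Phi\|_{2,\infty}\les1,\qquad
 \|\Phi\|_\infty\les T^{-1/4},\\
 \|\nabla_h\Phi\|+\|\Phi\|_{2,\infty}\les T^{-1/2},\qquad
 \|\pa_3\Phi\|\les T^{1/2}.
\end{gather*}
Since $\pa_3w_3=-q_t-u\cdot\nabla q-\Div_hw_h$,
\begin{equation}\label{eq:test}
\begin{aligned}
 \ip{\pa_3^3w_3}\Phi={}&-\ip{\pa_3^2u\cdot\nabla q}\Phi
   -\frac{\mathrm d}{\mathrm dt}\ip{\pa_3^2q}\Phi
   +\ip{\pa_3^2w_h}{\nabla_h\Phi}\\
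  &+\ip{\pa_3^2q}{\Div(u\Phi)}-2\ip{\pa_3u\cdot\nabla\pa_3q}\Phi .
\end{aligned}
\end{equation}
By \eqref{eq:table}, the average of the time derivative over $[T,2T]$
is $O(\eps T^{-11/4})$. The last three terms are $O(\eps T^{-9/4})$,
because
\[
 \|\nabla^2W\|\les\eps T^{-7/4},\qquad
 \|\nabla_h\Phi\|+\|\Div(u\Phi)\|+\|\pa_3u\|\|\Phi\|_\infty\les T^{-1/2}.
\]

\step{Step 3. The leading term.}
In the first term of \eqref{eq:test}, we replace $u$ by $v^\lin$ and
then $q$ by $q^*$. One integration by parts, \eqref{eq:tilde} and
\eqref{eq:qstar} bound the errors:
\begin{align*}
 |\ip{\pa_3^2\tilde u\cdot\nabla q}\Phi|
 &\le\|\pa_3\tilde u\|\bigl(\|\nabla^2q\|\|\Phi\|_\infty
      +\|\nabla q\|_{\infty,2}\|\pa_3\Phi\|_{2,\infty}\bigr)
  \les\eps^3T^{-2}\log T,\\
 |\ip{\pa_3^2v^\lin\cdot\nabla(q-q^*)}\Phi|
 &\le\|\pa_3^2v^\lin\|\|\nabla(q-q^*)\|_{\infty,2}\|\Phi\|_{2,\infty}
  \les\eps^{9/4}T^{-2}.
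\end{align*}
With $s=t/T\in[1,2]$, what remains is
\[
 -\ip{\pa_3^2v^\lin\cdot\nabla q^*}\Phi
 =-\frac{\eps^2}{T^2}\int\phi_s(X)\cdot\nabla_hg_s(X,Z/T)\,
      X_2e^{-|X|^2}\psi''(Z)^2\dd X\dd Z .
\]
Now $\phi_s\cdot X$ is $X_2$ times a positive Gaussian, and
$\nabla_hg_s$ is $-X$ times a positive Gaussian. So this expression is
at least $c_*\eps^2T^{-2}$, uniformly in $s$ and $T$. Averaging
\eqref{eq:test} over $[T,2T]$, we conclude that
\[
 \Lambda_T\gtrsim\eps^2T^{-2}
   \bigl(c_*-C\eps^{1/4}-C\eps\log T-C\eps^{-1}T^{-1/4}\bigr)
 \gtrsim\eps^2T^{-2}.
\]

\step{Step 4. The linear rate.}
For every datum in $\mathcal X$, Lemma~\ref{lem:linear} gives
$\|\nabla^3w_L^\lin\|=O(t^{-9/4})$. Applied to $\nabla W^\lin_H$,
estimate \eqref{eq:linH} shows that $W_H^\lin$ decays exponentially in
$H^2$ and that $(w,\tau)^\lin_H\in H^3$ at some time $t_0$. Then
$\pa_tW_H^\lin(t_0)\in H^1$, so $\pa_tW_H^\lin$ decays exponentially in
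$H^1$ after $t_0$. The linear equation $\cL w=w_t+c^2\nabla(q+\tau)$
now shows that $\|\nabla^3w_H^\lin\|$ decays exponentially. This
completes the proof of Theorem~\ref{thm:decay}.\qed

\end{document}
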